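# The sovereign character is the other evaluation: a short proof of Bichon's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bichon proved that the Hopf algebra reconstructed from a monoidal functor on a sovereign category has a sovereign character, and that it is involutory if the functor is sovereign. We give a shorter proof. In a sovereign category an object is paired with its dual in two ways. One pairing gives the counit of the Hopf algebra, and the other gives the sovereign character. The antipode identity says exactly that this second pairing is a comodule map. The proof works over any commutative ring.

## 1. Introduction

Let $k$ be a commutative ring and $\mathcal V$ the category of finitely generated projective $k$-modules. If $k$ is a field, then $\mathcal V=\mathrm{Vect}_f(k)$. All monoidal functors are strong.

Let $H$ be a Hopf algebra with counit $\varepsilon$ and bijective antipode $S$. A character $\Phi:H\to k$ is *sovereign* if
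$$S^{-1}=\Phi*S*\Phi^{-1}.$$
Here $*$ is convolution, $\Phi^{-1}=\Phi\circ S$, and $S^{-1}$ is the inverse of $S$ under composition.

**Theorem** (Bichon [1, Theorem 3.12 and Remark 3.14]). *Let $\mathcal C$ be a small sovereign monoidal category, $F:\mathcal C\to\mathcal V$ a monoidal functor, and $H=\mathrm{End}^\vee(F)$.*

*(i) The Hopf algebra $H$ has a sovereign character $\Phi$.*

*(ii) If $F$ is sovereign with respect to any one sovereign structure on $\mathcal V$, then $S^2=\mathrm{id}$.*

The category need not be linear or abelian, and $F$ need not be faithful.

### Known proofs

Bichon composes several comparison isomorphisms between duals to obtain a monoidal automorphism of $F$, which he converts into a character. He computes this character and its inverse as traces. He then checks the antipode identity in dual and bidual bases. Part (ii) needs a further lemma on changing the chosen duals.

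The shortest earlier argument I know is folklore. It replaces the sovereign structure by a pivotal structure $p_X:X\to X^{\vee\vee}$ and forms the composite
$$FX\xrightarrow{Fp_X}F(X^{\vee\vee})\cong (FX)^{**}\cong FX.$$
This is a monoidal automorphism of $F$, because the duality transformation of $F$ is monoidal [7, Lemma 1.1]. It therefore comes from a character. One finishes by showing that the coaction on a double dual is twisted by $S^2$.

There are analogues of the theorem, phrased with pivotal structures, for Hopf monads [2, §7], quasi-Hopf algebras [3, Proposition 3.2] and weak Hopf algebras [8, Proposition 3.15].

### What is new

The contribution of this note is the proof. Both arguments above first construct an automorphism of $F$. Two observations make that construction unnecessary.

First, $H$ is spanned by symbols $[\xi,x]$ with $\xi\in F(X^\vee)$ and $x\in FX$. The counit is given by the evaluation $e:X\otimes X^\vee\to I$. A sovereign structure supplies a second evaluation $c:X^\vee\otimes X\to I$, and we use it to define $\Phi$:
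$$\varepsilon[\xi,x]=e(x,\xi),\qquad \Phi[\xi,x]=c(\xi,x).$$

Second, $S$ is the convolution inverse of $\mathrm{id}$. Hence the sovereign identity is equivalent to
$$S^{-1}*\Phi*\mathrm{id}=\Phi. \tag{$\star$}$$

Each conclusion now restates one hypothesis.

| Hypothesis | Conclusion |
|---|---|
| The sovereign structure is natural | $\Phi$ is well defined |
| The sovereign structure is monoidal | $\Phi$ is a character |
| $c$ is a morphism of $\mathcal C$ | $(\star)$ holds |
| $F$ is sovereign | $\Phi=\varepsilon$ |

The individual ingredients are classical. Coends written with dual objects, with evaluation as counit, appear for example in [5]. For the description of sovereign categories by two-sided duals, see [6, 10]. Matrix forms of $(\star)$ are familiar from universal quantum groups; see [12] and [1, §4].

## 2. Definitions

We suppress associativity and unit constraints and the structure isomorphisms of $F$. Thus $FI=k$, and $x\otimes y\in F(X\otimes Y)$ for $x\in FX$ and $y\in FY$. We write $fx$ for $F(f)(x)$. For a morphism $b:X\otimes Y\to I$, we write $b(x,y)$ for the scalar $F(b)(x\otimes y)$.

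### Duals and sovereign structures

We follow the conventions of [1]. Each object $X$ has a chosen right dual $X^\vee$, with morphisms
$$e_X:X\otimes X^\vee\to I,\qquad d_X:I\to X^\vee\otimes X$$
satisfying the zigzag identities. We take $I^\vee=I$ and $e_I=1$. The transpose $f^t:Y^\vee\to X^\vee$ of $f:X\to Y$ and the isomorphism $\gamma:Y^\vee\otimes X^\vee\to(X\otimes Y)^\vee$ are defined by
$$e_X(1\otimes f^t)=e_Y(f\otimes1),\qquad e_{X\otimes Y}(1\otimes\gamma)=e_X(1\otimes e_Y\otimes1). \tag{1}$$

Each $X$ also has a chosen left dual ${}^\vee X$, with evaluation $\bar e_X:{}^\vee X\otimes X\to I$. Again ${}^\vee I=I$ and $\bar e_I=1$. The corresponding morphisms ${}^tf$ and $\bar\gamma$ are defined by
$$\bar e_X({}^tf\otimes1)=\bar e_Y(1\otimes f),\qquad \bar e_{X\otimes Y}(\bar\gamma\otimes1)=\bar e_Y(1\otimes\bar e_X\otimes1). \tag{2}$$

A *sovereign structure* is a monoidal natural isomorphism $\varphi_X:X^\vee\to{}^\vee X$. Explicitly,
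$$\varphi_Xf^t={}^tf\,\varphi_Y,\qquad \varphi_{X\otimes Y}\gamma=\bar\gamma(\varphi_Y\otimes\varphi_X),\qquad \varphi_I=1. \tag{3}$$

Suppose $\mathcal V$ has a sovereign structure $\psi$, for an arbitrary choice of duals. Put $V=FX$. The canonical isomorphisms $r:V^\vee\to F(X^\vee)$ and $l:{}^\vee V\to F({}^\vee X)$ are defined by
$$e_X(x,r\omega)=e_V(x,\omega),\qquad \bar e_X(l\theta,x)=\bar e_V(\theta,x). \tag{4}$$
The functor $F$ is *sovereign* if $F(\varphi_X)\,r=l\,\psi_V$ for all $X$. We need $\psi$, $r$ and $l$ only in part (ii), whose hypothesis involves them.

### The Hopf algebra

The module $H=\mathrm{End}^\vee(F)$ is generated by symbols $(\lambda|x)$, bilinear in $\lambda\in(FX)^*$ and $x\in FX$, where $X$ runs over the objects of $\mathcal C$. The relations are
$$(\mu\circ Ff\,|\,x)=(\mu\,|\,fx)\qquad\text{for } f:X\to Y,\ \mu\in(FY)^*,\ x\in FX.$$
In [1], $(\lambda|x)$ is written $[X,\lambda\otimes x]$. If $(v_i,\lambda_i)$ is any finite dual basis of $FX$, the operations are
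$$(\lambda|x)(\mu|y)=(\lambda\otimes\mu\,|\,x\otimes y),\qquad 1=(\mathrm{id}_k|1),$$
$$\Delta(\lambda|x)=\sum_i(\lambda|v_i)\otimes(\lambda_i|x),\qquad \varepsilon(\lambda|x)=\lambda(x).$$

The statement of the theorem presupposes the following classical fact, due to Saavedra and Ulbrich [9, 11]; see also [4].

> If $\mathcal C$ has left and right duals, these operations make $H$ a Hopf algebra with bijective antipode.

This is the only result quoted in the proof of the theorem. It does not involve sovereign structures, and we do not quote any formula for the antipode.

The formulas for $\Delta$ and $\varepsilon$ say that $FX$ is a right $H$-comodule with coaction
$$x\longmapsto x_{(0)}\otimes x_{(1)}=\sum_i v_i\otimes(\lambda_i|x).$$
For a morphism $b:X\otimes Y\to I$, the product formula and the defining relation give
$$b(x_{(0)},y_{(0)})\,x_{(1)}y_{(1)}=(Fb\,|\,x\otimes y)=b(x,y)\,1. \tag{5}$$

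## 3. Proof of the theorem

### Step 1. Rename the generators

Write $F(d_X)(1)=\sum_i w_i\otimes v_i\in F(X^\vee)\otimes FX$. The zigzag identities read
$$x=\sum_i e(x,w_i)\,v_i,\qquad \xi=\sum_i e(v_i,\xi)\,w_i .$$
So $\xi\mapsto e(-,\xi)$ is an isomorphism $F(X^\vee)\to(FX)^*$, and $(v_i,e(-,w_i))$ is a dual basis of $FX$. Put
$$[\xi,x]=(e(-,\xi)\,|\,x)=e(x_{(0)},\xi)\,x_{(1)}.$$
By (1), the defining relations, the product and the unit of $H$ become
$$[f^t\eta,x]=[\eta,fx],\qquad [\gamma(\eta\otimes\xi),x\otimes y]=[\xi,x][\eta,y],\qquad [1,1]=1, \tag{6}$$
where $\xi\in F(X^\vee)$ and $\eta\in F(Y^\vee)$. The coalgebra structure becomes
$$\Delta[\xi,x]=\sum_i[\xi,v_i]\otimes[w_i,x],\qquad \varepsilon[\xi,x]=e(x,\xi).$$

The coactions on $FX$ and $F(X^\vee)$ are
$$x\mapsto\sum_j v_j\otimes[w_j,x],\qquad \xi\mapsto\sum_i w_i\otimes S^{-1}[\xi,v_i]. \tag{7}$$
The first formula is the definition. For the second, use (5) with $b=e_X$ and the antipode identity $S^{-1}(a_{(2)})a_{(1)}=\varepsilon(a)1$:
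$$S^{-1}[\xi,x]=e(x_{(0)},\xi)\,S^{-1}(x_{(1)})=e(x_{(0)},\xi_{(0)})\,S^{-1}(x_{(2)})\,x_{(1)}\xi_{(1)}=e(x,\xi_{(0)})\,\xi_{(1)}.$$
Taking $x=v_i$ and using the second zigzag identity gives (7).

### Step 2. Proof of (i)

Put $c_X=\bar e_X(\varphi_X\otimes1):X^\vee\otimes X\to I$. Apply the bijections $u\mapsto\bar e(u\otimes1)$ to the axioms (3). By (2), the axioms become
$$c_X(f^t\otimes1)=c_Y(1\otimes f),\qquad c_{X\otimes Y}(\gamma\otimes1)=c_Y(1\otimes c_X\otimes1),\qquad c_I=1. \tag{8}$$
After applying $F$, these read
$$c(f^t\eta,x)=c(\eta,fx),\qquad c(\gamma(\eta\otimes\xi),x\otimes y)=c(\xi,x)\,c(\eta,y),\qquad c(1,1)=1.$$
These are the three equations (6) with $c$ in place of the bracket. Hence
$$\Phi[\xi,x]=c(\xi,x)$$
is a well-defined character of $H$. By the coproduct formula, then (7), then (5) with $b=c_X$,
$$
\begin{aligned}
(S^{-1}*\Phi*\mathrm{id})[\xi,x]
&=\sum_{i,j}S^{-1}[\xi,v_i]\;c(w_i,v_j)\;[w_j,x]\\
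&=c(\xi_{(0)},x_{(0)})\,\xi_{(1)}x_{(1)}\\
&=c(\xi,x)\,1 .
\end{aligned}\tag{9}
$$
This is $(\star)$. Convolving on the right with $S*\Phi^{-1}$ gives $S^{-1}=\Phi*S*\Phi^{-1}$. ∎

### Step 3. Proof of (ii)

Let $\psi$ be any sovereign structure on $\mathcal V$, and put $c_V=\bar e_V(\psi_V\otimes1)$. Regard $x\in V$ as a morphism $k\to V$. Then (1) and (8), applied in $\mathcal V$ to this morphism, give
$$e_V(x,\omega)=x^t(\omega)=c_V(\omega,x)\qquad(\omega\in V^\vee).$$
Take $V=FX$. By (4) and the definition of $\Phi$,
$$\varepsilon[r\omega,x]=e_V(x,\omega)=c_V(\omega,x)=\bar e_X(l\psi_V\omega,\,x),$$
$$\Phi[r\omega,x]=\bar e_X(F(\varphi_X)\,r\omega,\,x).$$
The elements $[r\omega,x]$ span $H$. The form $\bar e_X$ on $F({}^\vee X)\times FX$ is nondegenerate by its zigzag identities. Therefore
$$F\text{ is sovereign}\iff\Phi=\varepsilon. \tag{10}$$
If $\Phi=\varepsilon$, part (i) says that $S^{-1}=S$. ∎

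**Remark.** This $\Phi$ is the character that Bichon constructs. With the standard duals on $\mathcal V$, his formula is $\Phi([X,g])=\mathrm{Tr}({}^tg\circ l^{-1}F(\varphi_X)r)$. For the rank-one operator $g=\lambda(-)x$, the trace equals $(l^{-1}F(\varphi_X)r\lambda)(x)=c(r\lambda,x)$. This is our value on $(\lambda|x)=[r\lambda,x]$.

## 4. The converse

Reading Step 2 backwards gives Bichon's Proposition 3.10 and Corollary 3.15.

Let $k$ be a field and $A$ a Hopf algebra. Let $F$ be the forgetful functor on the essentially small category $\mathrm{Co}_f(A)$ of finite-dimensional right comodules. In this section only, we use classical reconstruction [9, 4], as Bichon does: the map $(\lambda|x)\mapsto\lambda(x_{(0)})x_{(1)}$ is a Hopf algebra isomorphism $\mathrm{End}^\vee(F)\to A$ that identifies the coactions. If the antipode of $A$ is bijective, $\mathrm{Co}_f(A)$ has left and right duals, namely the usual dual comodules.

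**Corollary.**

*(a) Suppose the antipode of $A$ is bijective, and fix duals in $\mathrm{Co}_f(A)$. Then $\varphi\mapsto\Phi$ is a bijection from sovereign structures on $\mathrm{Co}_f(A)$ to sovereign characters of $A$.*

*(b) A Hopf algebra $A$ satisfies $S^2=\mathrm{id}$ if and only if $\mathrm{Co}_f(A)$ has left and right duals and a sovereign structure for which $F$ is sovereign.*

*Proof.* (a) Let $\Phi$ be a sovereign character, and define bilinear forms $c_X(\xi,x)=\Phi[\xi,x]$. The first two equalities in (9) still hold. So $(\star)$ gives the third, which says that $c_X$ is a comodule map. Hence $c_X=\bar e_X(\varphi_X\otimes1)$ for a unique comodule map $\varphi_X:X^\vee\to{}^\vee X$.

Applying $\Phi$ to (6) gives (8), since $F$ is faithful, and (8) is equivalent to (3).

It remains to see that $\varphi_X$ is invertible. We have $c(\xi,x)=e(x_{(0)}\Phi(x_{(1)}),\xi)$. The map $x\mapsto x_{(0)}\Phi(x_{(1)})$ is bijective because $\Phi$ is convolution invertible. So $c_X$ is nondegenerate and $\varphi_X$ is injective. Its source and target have the same dimension, so it is an isomorphism.

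The two constructions are mutually inverse, since both are expressed by the equation $\Phi[\xi,x]=\bar e_X(\varphi_X\xi,x)$.

(b) If $S^2=\mathrm{id}$, then $S$ is bijective and $\varepsilon$ is a sovereign character. By (10), the corresponding sovereign structure makes $F$ sovereign. The other direction is part (ii) of the theorem. ∎

## 5. Comparison with the earlier proofs

The table lists the intermediate results each proof needs beyond the existence of the Hopf algebra $H$.

| Intermediate result | Bichon | Double-dual proof | This proof |
|---|---|---|---|
| Construction of a monoidal automorphism of $F$ | yes | yes | no |
| Passage from $\mathrm{Aut}^\otimes(F)$ to characters | yes | yes | no |
| A monoidal identification with an iterated dual | yes | yes | no |
| A sovereign or pivotal structure on $\mathcal V$, in part (i) | yes | yes | no |
| Translation of sovereign structures and functors into pivotal ones | no | yes | no |
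| Trace formulas for $\Phi$ and $\Phi^{-1}$ | yes | no | no |
| Compatibility of $F$ and of coactions with duals | left and right duals | dual and double dual | right dual only |

What remains of the last row is Step 1, which is proved in full above and does not mention the sovereign structure. After it, part (i) consists of comparing (6) with (8) and making the single computation (9).
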